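\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\lA}{\mathbf{A}}
\newcommand{\lC}{\mathbf{C}}
\newcommand{\lI}{\mathbf{IC}}
\newcommand{\GA}{\mathbf{GA}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{$\Box$\medskip}

\title{\textbf{A Hypersequent Calculus and a Decision Procedure for Commutative Cancellative Residuated Lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the equational theory of commutative cancellative residuated lattices is decidable, and we determine its complexity. By relating the logic $\lC$ of these algebras to abelian logic $\lA$ we obtain: a cut-free hypersequent calculus for $\lC$; completeness of $\lC$ for algebras of convex piecewise linear functions; a decision procedure for finite consequence; and a proof that validity and finite consequence are both \Tower-complete. The decidability and complexity results also hold in the integral case.
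\end{abstract}

\section{Introduction}

In \cite{BCGJT} Bahls, Cole, Galatos, Jipsen and Tsinakis began the systematic study of \emph{cancellative residuated lattices}. In the commutative case these range from abelian lattice-ordered groups (l-groups) and their negative cones to lattices of integrally closed monomial ideals. We write $\lC$ for the logic of the commutative cancellative algebras and $\lI$ for the logic of the integral ones. Their algebraic theory is well developed, notably in \cite{MT}. To our knowledge, however, it has remained open whether $\lC$ or $\lI$ is decidable, and whether $\lC$ has an analytic proof system. The usual methods meet two obstacles. The only finite algebra is the trivial one, and the cancellation rule, like cut, has a formula in its premise that is absent from its conclusion.

More is known about neighbouring logics. Among the stronger ones, abelian logic $\lA$, the logic of abelian l-groups, is co-NP-complete \cite{Wei}, and Hor\v{c}\'{\i}k \cite{Hor} has proved decidability for the totally ordered integral algebras. Among the weaker ones, commutative residuated lattices have a PSPACE-complete equational theory and an undecidable quasi-equational theory \cite{LMSS,HT,GJKO}. Integrally closed residuated lattices, which include the cancellative ones, have a decidable equational theory \cite{GLM}.

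Our approach comes from the treatment of \L ukasiewicz logic by Metcalfe, Olivetti and Gabbay \cite{MOG}. They place that logic inside $\lA$, read its hypersequents as statements about sums in the surrounding group, and reduce provability to linear programming. A commutative cancellative residuated lattice also lies inside an abelian l-group, and we read hypersequents in the same way. The new difficulty is that its implication and meet are not those of the group. They are the group operations rounded down, and each rounding imposes infinitely many linear conditions. We use a second abelian l-group, this time a quotient of the algebra, to show that finitely many of the conditions imply the others.

The outcome is a cut-free calculus for $\lC$ and a decision procedure for $\lC$ and $\lI$, with matching complexity bounds. \emph{The equational, quasi-equational and universal theories of both varieties are decidable and \Tower-complete} (Theorem~\ref{main}). Adding cancellation to commutative residuated lattices therefore makes the quasi-equational theory decidable, while making the equational theory non-elementary.

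Section 2 collects the background, and Section 3 relates $\lC$ to $\lA$. Section 4 introduces the hypersequent calculus and proves it complete. Section 5 turns the completeness proof into a terminating procedure and bounds its running time. Section 6 proves the lower bound.

\section{Background}

\subsection{Preliminaries}

Formulae are built from variables using $\land,\lor,+,\to$ and the constant $0$ (written $t$ in \cite{MOG}). We write $\lnot A$ for $A\to 0$ and $jA$ for the sum of $j$ copies of $A$. Multisets over a finite set $T$ are identified with vectors in $\N^T$.

A \emph{cone} is the set of real solutions of finitely many weak homogeneous linear inequalities with integer coefficients. An integer vector, multiset or inequality is \emph{$\beta$-bounded} if its entries have absolute value at most $\beta$. We use \emph{Dickson's lemma}, that every subset of $\N^e$ has finitely many minimal elements, and two standard results on linear inequalities (see \cite{Sch}).

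\begin{theorem}[Motzkin]\label{motzkin}
Let $f_1,\dots,f_m,g_1,\dots,g_n$ be linear forms with integer coefficients. If no real point satisfies all of $f_i>0$ and $g_j\le 0$, then $\sum\lambda_if_i=\sum\mu_jg_j$ for some $\lambda_i,\mu_j\in\N$ with the $\lambda_i$ not all zero.
\end{theorem}

\begin{theorem}[Bounded Generators]\label{gordan}
Let $k\ge 1$ and $\beta\ge 2k$.
\begin{enumerate}
\item[(i)] If a cone in $\R^e$, $e\le 2k$, is defined by $\beta$-bounded inequalities, then its $\beta^{8k}$-bounded integer points generate both the cone and the monoid of its integer points.
\item[(ii)] If a polyhedron $P\subseteq\R^k$ is defined by $\beta$-bounded inequalities, then each integer point of $P$ is the sum of a $\beta^{8k}$-bounded integer point of $P$ and an integer point of the recession cone of $P$.
\end{enumerate}
\end{theorem}
The bound in (i) arises as follows. Within each orthant, Cramer's rule bounds the extreme rays by $e!\beta^e$, and Carath\'eodory's theorem then bounds the monoid generators by $e\cdot e!\beta^e\le\beta^{8k}$. Part (ii) follows by homogenising.

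Let $N_0=1$ and $N_{j+1}=2^{N_j}$. The class \Tower{} consists of the problems solvable in time $N_{f(n)}$ for some elementary function $f$. Completeness refers to elementary many-one reductions \cite{Schm}. By the standard simulation of Turing machines, the following \emph{bounded halting problem} is \Tower-complete \cite{Schm,LS}. The input is a number $h$ in unary and a two-counter machine, whose instructions are increments, decrements and zero tests. The question is whether the machine can pass from $(q_0,0,0)$ to $(q_f,0,0)$ with the sum of its counters never exceeding $N_h$.

\subsection{Cancellative Logic and Abelian Logic}

\begin{definition}[$\lC$-algebra]
A $\lC$-algebra, or commutative cancellative residuated lattice, is an algebra $\langle L,\land,\lor,+,\to,0\rangle$ such that $\langle L,\land,\lor\rangle$ is a lattice, $\langle L,+,0\rangle$ is a commutative monoid, and
\[
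a+b\le c \iff a\le b\to c,\qquad\qquad a\to(a+b)=b .
\]
It is an $\lI$-algebra if $0$ is its greatest element. An $\lA$-algebra is an abelian l-group with $a\to b=b-a$.
\end{definition}
These three classes are varieties \cite{GJKO}, and every $\lA$-algebra is a $\lC$-algebra. In a $\lC$-algebra $+$ distributes over $\lor$, and $a+b\le a+c$ implies $b\le c$.

\begin{definition}[Consequence]
A sequent is a pair $\Gamma\vdash\Delta$ of finite multisets of formulae. A valuation $v$ satisfies it if $v(\Gamma)\le v(\Delta)$, where $v(\Gamma)$ is the sum of the values of the members of $\Gamma$. A theory is a finite set $\Theta$ of finite multisets of formulae, and $v$ is a model of $\Theta$ if $0\le v(\Pi)$ for all $\Pi\in\Theta$. For $\mathbf X\in\{\lA,\lC,\lI\}$, we write $\Theta\models_{\mathbf X}S$ if every model of $\Theta$ in an $\mathbf X$-algebra satisfies the sequent $S$.
\end{definition}
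An equation $A=B$ is equivalent to $0\le(A\to B)\land(B\to A)$. So deciding $\models_{\mathbf X}$ amounts to deciding the quasi-equational theory, and the case $\Theta=\emptyset$ to deciding the equational theory.

Every abelian l-group is a subdirect product of totally ordered ones, and a quasi-equation holds in all abelian l-groups iff it holds in $\R$ (see \cite{AF}). A sequent is valid in $\lA$ iff it is provable in the cut-free hypersequent calculus $\GA$ of \cite{MOG}.

\section{Relating A and C}

Each $\lC$-algebra determines two abelian l-groups. Both constructions are known, and we include their short proofs.

\begin{proposition}[Montagna and Tsinakis \cite{MT}]\label{diff}
The group of differences $\overline L$ of a $\lC$-algebra $L$ is an abelian l-group. The inclusion $L\subseteq\overline L$ is an order embedding that preserves $+$, $0$ and $\lor$.
\end{proposition}
\pf Put $a-b\le c-d$ iff $a+d\le c+b$. By cancellation this is a well-defined group order extending the order of $L$. Any two elements can be written as $a-c$ and $b-c$. As $+$ distributes over $\lor$, their join is $(a\lor b)-c$. \epf

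In particular, $2a\le 2b$ implies $a\le b$ in $L$, since it does so in every abelian l-group.

\begin{proposition}[Gil-F\'erez, Lauridsen and Metcalfe \cite{GLM}]\label{quot}
For each $\lC$-algebra $L$ there is a homomorphism $\gamma$ onto an $\lA$-algebra such that $\gamma(a)\le 0$ iff $a\le 0$.
\end{proposition}
\pf Put $a\preceq b$ if, for all $c$, $b+c\le0$ implies $a+c\le 0$. This preorder contains $\le$, is compatible with $+$, and has $a\lor b$ as a least upper bound of $a$ and $b$. Also $a\preceq0$ iff $a\le0$. Let $\gamma$ be the quotient map of the associated equivalence.

We have $a+\lnot a\le0$. Conversely, $a+\lnot a+c\le0$ gives $\lnot a+c\le\lnot a$ and so $c\le0$. Hence $\gamma(a+\lnot a)=0$, and the quotient is an abelian l-group. From $b+\lnot a\le a\to b$ and $a+(a\to b)\le b$ we get $\gamma(a\to b)=\gamma(b)-\gamma(a)$.

Finally, let $c\preceq a$ and $c\preceq b$. Then $c+\lnot a\le0$ and $c+\lnot b\le 0$, so $c+(a+\lnot a)+(b+\lnot b)\le a\land b$. Hence $c\preceq a\land b$, and $\gamma$ preserves meets. \epf

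\begin{corollary}\label{gliv}
If $\Theta\models_\lA\Gamma\vdash{}$ then $\Theta\models_\lC\Gamma\vdash{}$.
\end{corollary}
\pf If $v$ is a model of $\Theta$ then so is $\gamma\circ v$. Hence $\gamma(v(\Gamma))\le0$, and so $v(\Gamma)\le0$. \epf

In the other direction, we can find $\lC$-algebras inside l-groups of real functions.

\begin{definition}[Polyhedral Algebra]
Let $X\subseteq\R^e$ be a finite union of cones, and let $k\le e$. A monomial is a function $x\mapsto n_1x_1+\dots+n_kx_k$ on $X$ with $n\in\N^k$. Suppose that some monomial $u$ satisfies $u(x)\le-|x_i|$ for all $x\in X$ and $i\le k$. The polyhedral algebra over $X$ consists of the maxima of finite non-empty sets of monomials, with the pointwise order and sum.
\end{definition}

\begin{proposition}\label{poly}
Every polyhedral algebra is a $\lC$-algebra. Joins in it, and in its group of differences, are pointwise.
\end{proposition}
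\pf The algebra contains $0$ and is closed under sums and maxima. Let $f_1,f_2$ be elements, and let $g$ be $\min(f_1,f_2)$ or $f_2-f_1$. It suffices to find a greatest element below $g$. This element is then $f_1\land f_2$ or $f_1\to f_2$ respectively, and cancellation is immediate.

Write $X$ as a finite union of cones on each of which $g$ is linear. Let $x^1,\dots,x^m\in X$ be integer points that include generators of all these cones. There are monomials below $g$, since $ju\le g$ for large $j$. To each monomial $f\le g$ assign the vector $(g(x^i)-f(x^i))_i\in\N^m$. By Dickson's lemma there are finitely many such monomials, with each of the others lying below one of them at all the $x^i$, and hence on $X$. Their maximum is the required element. \epf

The logic $\lI$ embeds into $\lC$ by the translation of \cite{MOG} with its lower truncation omitted.

\begin{proposition}[Translation $*$]\label{trans}
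Let $p^*=p\land0$ for variables and $(A\to B)^*=(A^*\to B^*)\land0$, and let $*$ commute with the other connectives. Then $\Theta\models_\lI S$ iff $\Theta^*\models_\lC S^*$.
\end{proposition}
\pf The elements $a\le0$ of a $\lC$-algebra form an $\lI$-algebra with implication $(a\to b)\land0$, and every $\lI$-algebra arises in this way from itself. The value $v(A^*)$ is the value of $A$ in this algebra under $p\mapsto v(p)\land 0$. \epf

\section{A Hypersequent Calculus for C}

\subsection{The Calculus}

As in \cite{MOG}, hypersequents are interpreted in the surrounding group.

\begin{definition}[Interpretation of Hypersequents for $\lC$]
A hypersequent is a finite non-empty multiset $G=\Gamma_1\vdash\Delta_1|\dots|\Gamma_m\vdash\Delta_m$ of sequents. A valuation $v$ in $L$ satisfies $G$ if $\bigvee_i(v(\Delta_i)-v(\Gamma_i))\ge0$ in $\overline L$. The relation $\Theta\models_\lC G$ is defined accordingly.
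\end{definition}

\begin{definition}[$\GC$]
For a theory $\Theta$, the calculus $\GC[\Theta]$ has the following axioms and rules, where $G$ may be empty. We write $\GC$ for $\GC[\emptyset]$.

\medskip\noindent Axioms
\[
(ID)\ \ A\vdash A\qquad(\Lambda)\ \ \vdash\qquad (Gl)\ \ \Gamma\vdash{}\ \text{ whenever }\ \Theta\models_\lA\Gamma\vdash{}
\]
Structural rules
\[
(EW)\ \frac{G}{G|\Gamma\vdash\Delta}\qquad
(EC)\ \frac{G|\Gamma\vdash\Delta|\Gamma\vdash\Delta}{G|\Gamma\vdash\Delta}\qquad
(\Theta)\ \frac{G|\Gamma,\Pi\vdash\Delta}{G|\Gamma\vdash\Delta}\ \ \Pi\in\Theta
\]
\[
(S)\ \frac{G|\Gamma_1,\Gamma_2\vdash\Delta_1,\Delta_2}{G|\Gamma_1\vdash\Delta_1|\Gamma_2\vdash\Delta_2}\qquad
(M)\ \frac{G|\Gamma_1\vdash\Delta_1\quad G|\Gamma_2\vdash\Delta_2}{G|\Gamma_1,\Gamma_2\vdash\Delta_1,\Delta_2}
\]
Logical rules
\[
\begin{array}{llll}
(0,l)&\dfrac{G|\Gamma\vdash\Delta}{G|\Gamma,0\vdash\Delta}&
(0,r)&\dfrac{G|\Gamma\vdash\Delta}{G|\Gamma\vdash0,\Delta}\\[3ex]
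(+,l)&\dfrac{G|\Gamma,A,B\vdash\Delta}{G|\Gamma,A+B\vdash\Delta}&
(+,r)&\dfrac{G|\Gamma\vdash A,B,\Delta}{G|\Gamma\vdash A+B,\Delta}\\[3ex]
(\lor,l)&\dfrac{G|\Gamma,A\vdash\Delta\quad G|\Gamma,B\vdash\Delta}{G|\Gamma,A\lor B\vdash\Delta}&
(\lor_i,r)&\dfrac{G|\Gamma\vdash A_i,\Delta}{G|\Gamma\vdash A_1\lor A_2,\Delta}\\[3ex]
(\land_i,l)&\dfrac{G|\Gamma,A_i\vdash\Delta}{G|\Gamma,A_1\land A_2\vdash\Delta}&
(\land,r)&\dfrac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\land B}\\[3ex]
(\to,l)&\dfrac{G|\Gamma,B\vdash A,\Delta}{G|\Gamma,A\to B\vdash\Delta}&
(\to,r)&\dfrac{\Gamma,A\vdash B}{\Gamma\vdash A\to B}
\end{array}
\]
\end{definition}
Thus $\GC$ is $\GA$ with $(\land,r)$ and $(\to,r)$ restricted to one component and one formula on the right. The axiom $(Gl)$ admits an unrestricted $\GA$-proof of any sequent with an empty right side. Every formula in a $\GC$-proof is a subformula of the conclusion.

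\begin{example}
The cancellation law $A\to(A+B)\vdash B$ follows from $A,B\vdash A,B$ by $(+,l)$ and $(\to,l)$. From $A,A,B,B\vdash A,A,B,B$ the rule $(S)$ gives $A,B\vdash A,A\,|\,A,B\vdash B,B$. The logical rules and $(EC)$ then give $A+B\vdash 2A\lor2B$.
\end{example}

\begin{theorem}[Soundness]\label{sound}
If $G$ is provable in $\GC[\Theta]$ then $\Theta\models_\lC G$.
\end{theorem}
\pf Fix a model $v$ of $\Theta$ in $L$. The axiom $(Gl)$ is sound by Corollary~\ref{gliv}. The rules $(\land,r)$ and $(\to,r)$ are sound in $L$ by definition. The remaining axioms and rules can be checked in each totally ordered quotient of $\overline L$, where a hypersequent holds iff one of its components does. There $0$, $+$ and $\lor$ have their group meanings by Proposition~\ref{diff}. For the other two left rules we use $v(A_1\land A_2)\le v(A_i)$ and $v(A\to B)\le v(B)-v(A)$. \epf

\subsection{Completeness}

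Let $T_0$ be a finite set of formulae that contains $0$ and is closed under subformulae. Let $u$ be a conjunction of all the formulae $A$ and $\lnot A$ with $A\in T_0$, and let $T$ be the set of subformulae of $u$. Any given theory and hypersequent lie within such a set $T$, with $|T|$ linear in their length. For the rest of this section and the next we fix $T$ and put $k=|T|$. All theories and hypersequents are over $T$, and \emph{provable} means provable in $\GC[\Theta]$.

\begin{definition}[$Y$, $Z$, Facts]
$Y\subseteq\R^T$ is the set of vectors $(v(A))_{A\in T}$, where $v$ is a model of $\Theta$ in $\R$. We put
\[
Z=\{\Gamma\in\N^T:\Gamma\cdot y\le0\text{ for all }y\in Y\}.
\]
A fact is a sequent $\Gamma\vdash A$ where $A$ is an implication or a conjunction. Its premises are those given by $(\to,r)$ or $(\land,r)$. It is $\lA$-valid if $\Gamma\cdot y\le y_A$ for all $y\in Y$.
\end{definition}
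The multisets in $Z$ are exactly those allowed in $(Gl)$. Provable facts are $\lA$-valid by Theorem~\ref{sound}. The set $Y$ is a finite union of cones, one for each choice of the argument that gives each meet and join its value.

\begin{lemma}[Finite Basis]\label{basis}
The monoid $Z$ is finitely generated. Every set $K$ of $\lA$-valid facts has a finite subset $K_0$ such that each member of $K$ has the form $\Gamma,\Pi\vdash A$ with $\Gamma\vdash A$ in $K_0$ and $\Pi\in Z$.
\end{lemma}
\pf Let $y^1,\dots,y^m\in Y$ be integer points that include generators of the cones forming $Y$. Then $Z$ is defined by $\Gamma\ge0$ and $\Gamma\cdot y^i\le0$, so Theorem~\ref{gordan} applies. Now fix $A$, and assign to each fact $\Gamma\vdash A$ in $K$ the vector
\[
(\Gamma,\ y^1_A-\Gamma\cdot y^1,\ \dots,\ y^m_A-\Gamma\cdot y^m)\in\N^{k+m}.
\]
If the vector for $\Gamma'$ dominates the vector for $\Gamma$, then $\Gamma'-\Gamma\in Z$. Dickson's lemma gives $K_0$. \epf

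We now express the rules as linear inequalities. Each formula $A$ receives two unknowns: $l_A$ for its left occurrences and $r_A$ for its right occurrences.

\begin{definition}[$X(K)$, $K^+$]\label{defX}
For a set $K$ of $\lA$-valid facts, $X(K)$ is the set of points $(l,r)\in\R^T\times\R^T$ satisfying all instances over $T$ of:
\begin{enumerate}
\item[(i)] $l_0\le0$, \ $l_{A+B}\le l_A+l_B$, \ $l_{A\to B}\le l_B-r_A$, \ $l_{A\land B}\le\min(l_A,l_B)$, \\ $l_{A\lor B}\le\max(l_A,l_B)$;
\item[(ii)] $0\le r_0$, \ $r_A+r_B\le r_{A+B}$, \ $\max(r_A,r_B)\le r_{A\lor B}$;
\item[(iii)] $0\le\Pi\cdot l$ for $\Pi\in\Theta$;
\item[(iv)] $l_A\le r_A$, \ $\Gamma\cdot l\le0$ for $\Gamma\in Z$, \ $\Gamma\cdot l\le r_A$ for $\Gamma\vdash A$ in $K$.
\end{enumerate}
A hypersequent holds on $X(K)$ if at every point it has a component $\Gamma\vdash\Delta$ with $\Gamma\cdot l\le\Delta\cdot r$. We write $K^+$ for the set of facts whose premises hold on $X(K)$.
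\end{definition}
By Lemma~\ref{basis}, finitely many of the inequalities in (iv) imply the rest. So $X(K)$ is a finite union of cones, one for each choice of a disjunct from every disjunction in $T$. Note also that $(y,y)\in X(K)$ for all $y\in Y$.

\begin{proposition}\label{farkas}
If the facts in $K$ are provable and $G$ holds on $X(K)$, then $G$ is provable. In particular, the facts in $K^+$ are provable.
\end{proposition}
\pf Suppose that $G$ is not provable. Using $(EW)$, $(EC)$ and Zorn's lemma, extend its components to a maximal set $U$ of sequents such that no hypersequent with all its components in $U$ is provable. Then $S\notin U$ iff $G'|S$ is provable for some possibly empty $G'$ with components in $U$.

Regard sequents as vectors in $\N^T\times\N^T$. By $(S)$ the set $U$ is closed under sums, and by $(M)$ so is its complement. If the conclusion of $(\Theta)$, or of a logical rule other than $(\land,r)$ and $(\to,r)$, is in $U$, then so is one of its premises.

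For $(\lor,l)$ this premise can be chosen independently of the context. Write $S+A$ for the result of adding $A$ on the left of $S$. If neither disjunct of $A\lor B$ always works, then there are $S_1,S_2$ with
\[
S_1+A\notin U,\quad S_1+B\in U,\quad S_2+B\notin U,\quad S_2+A\in U .
\]
Then $S_1+S_2+A+B$ lies both in $U$ and in its complement, which is impossible. So fix a disjunct that always works for each disjunction in $T$. Consider the corresponding cone in $X(K)$, defined by finitely many of its inequalities.

For $S=(\Gamma\vdash\Delta)$ put $f_S=\Gamma\cdot l-\Delta\cdot r$. Each inequality from (iv) has the form $f_P\le0$ with $P$ provable. Each inequality from (i)--(iii) has the form $f_{Q}-f_{Q'}\le0$, where $Q$ is the conclusion and $Q'$ the (chosen) premise of a rule with empty context. Call the replacement of $Q$ by $Q'$ inside a sequent a \emph{step}. Steps lead from $U$ to $U$.

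Let $S_1,\dots,S_m$ be the components of $G$. No point of the cone makes all the $f_{S_i}$ positive. So Theorem~\ref{motzkin} gives an identity of vectors
\[
\sum\lambda_iS_i+\sum\nu_j(Q'_j-Q_j)=\sum\mu_jP_j
\]
with coefficients in $\N$ and the $\lambda_i$ not all zero. Start from $\sum\lambda_iS_i\in U$ and perform the $j$-th step $\nu_j$ times, for every $j$. Do the $(\Theta)$ steps first, and then the others in decreasing order of the size of their principal formulae.

A required principal formula is always present: no later step can introduce it, and the final vector is non-negative. Hence $\sum\mu_jP_j\in U$. But this sequent is provable by $(\Lambda)$ and $(M)$, a contradiction. The last assertion follows by $(\to,r)$ and $(\land,r)$. \epf

\begin{proposition}\label{model}
Let $K$ be a set of $\lA$-valid facts with $K^+\subseteq K$. Then $\Theta$ has a model $v$ in a polyhedral algebra such that every hypersequent satisfied by $v$ holds on $X(K)$.
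\end{proposition}
\pf Take the functions $\Gamma\cdot l$ on $X(K)$ as monomials. By (i), $l_u\le l_B$ for every $B\in T$. For $A\in T_0$, (i) and (iv) give $l_A+l_{\lnot A}\le0$, so both $l_A$ and $l_{\lnot A}$ are at most $-l_u$. The remaining members $B$ of $T$ are conjunctions of such formulae, so $l_B\le-l_u$ for them too. Thus $l_u\le-|l_B|$ for all $B\in T$, and we have a polyhedral algebra.

Put $v(p)=l_p$ for the variables $p\in T$. We show by induction that
\[
l_A\le v(A)\le r_A\quad\text{on }X(K),\qquad\text{for all }A\in T.
\]
For variables, $0$, sums and joins this is immediate from Definition~\ref{defX}. For $A\to B$ we have
\[
l_{A\to B}+v(A)\le l_{A\to B}+r_A\le l_B\le v(B).
\]
Since $l_{A\to B}$ belongs to the algebra, $l_{A\to B}\le v(A\to B)$. Next let $\Gamma\cdot l$ be any monomial below $v(A\to B)$. Then $\Gamma\cdot l+l_A\le v(B)\le r_B$, so $\Gamma\vdash A\to B$ is in $K^+\subseteq K$. Hence $\Gamma\cdot l\le r_{A\to B}$. As $v(A\to B)$ is a maximum of such monomials, $v(A\to B)\le r_{A\to B}$.

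For $A\land B$, the monomial $l_{A\land B}$ is below $v(A)$ and $v(B)$, hence below $v(A\land B)$. Any monomial $\Gamma\cdot l$ below $v(A\land B)$ is below $r_A$ and $r_B$. So $\Gamma\vdash A\land B$ is in $K$, and $\Gamma\cdot l\le r_{A\land B}$. This completes the induction.

By (iii), $v$ is a model of $\Theta$. If $v$ satisfies a hypersequent, then at each point some component $\Gamma\vdash\Delta$ has $\Gamma\cdot l\le v(\Gamma)\le v(\Delta)\le\Delta\cdot r$. \epf

\begin{theorem}[Completeness]\label{complete}
The following are equivalent: (1) $G$ is provable in $\GC[\Theta]$. (2) $\Theta\models_\lC G$. (3) Every model of $\Theta$ in a polyhedral algebra satisfies $G$.
\end{theorem}
\pf By Theorem~\ref{sound} and Proposition~\ref{poly} we need only derive (1) from (3). Let $K$ be the set of all provable facts. By Proposition~\ref{farkas}, $K^+\subseteq K$. So $G$ holds on $X(K)$ by Proposition~\ref{model}, and is provable by Proposition~\ref{farkas}. \epf

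It follows that cut is admissible in $\GC$, and that the polyhedral algebras generate the $\lC$-algebras as a quasivariety.

\section{A Terminating Procedure for C}

Backward proof search in $\GC$ need not terminate, because of $(EC)$. We therefore generate facts forwards, in rounds.

\subsection{Termination}

\begin{definition}[$K^s$]
$K^0=\emptyset$, $K^{s+1}=(K^s)^+$ and $K^\infty=\bigcup_sK^s$. We write $X^s$ for $X(K^s)$.
\end{definition}
By Proposition~\ref{farkas} all these facts are provable. The sequence $K^s$ is increasing, since $K\mapsto K^+$ is monotone.

\begin{proposition}\label{stop}
$K^s=K^\infty$ for some $s$. For any such $s$ and any sequent $S$, we have $\Theta\models_\lC S$ iff $S$ holds on $X^s$.
\end{proposition}
\pf The finite basis of $K^\infty$ given by Lemma~\ref{basis} lies in some $K^j$. Then $X^i=X^j$ for all $i\ge j$, so $K^{j+1}=K^\infty$ and $(K^\infty)^+=K^\infty$. Now apply Propositions~\ref{farkas} and \ref{model} and Theorem~\ref{sound}. \epf

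The next lemma shows that each round is a finite computation. Put $\kappa=72k^2$.

\begin{lemma}\label{size}
Let the members of $\Theta$ be $\beta$-bounded, where $\beta\ge2k$, and put $\beta_s=\beta^{\kappa^{s+1}}$.
\begin{enumerate}
\item[(a)] $Z$ is generated by its $\beta_0$-bounded members. Every $\lA$-valid fact arises from a $\beta_0$-bounded one by adding a member of $Z$ on the left.
\item[(b)] Each cone of $X^s$ is defined by the $\beta_s$-bounded inequalities among those defining it. These can be computed in time elementary in $k+\beta+s$.
\end{enumerate}
\end{lemma}
\pf (a) The cones of $Y$ have $\beta$-bounded definitions, and hence $\beta^{8k}$-bounded generators $y$. Apply Theorem~\ref{gordan} to the systems $\Gamma\ge0$, $\Gamma\cdot y\le0$ and $\Gamma\ge0$, $\Gamma\cdot y\le y_A$.

(b) The case $s=0$ follows from (a). Assume the claim for $s$. The cones of $X^s$ then have $\beta_s^{8k}$-bounded generators $(l,r)$. A fact $\Gamma\vdash A$ is in $K^{s+1}$ iff
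\begin{equation}\label{test}
\Gamma\cdot l\le c(l,r)\quad\text{for all these generators }(l,r),
\end{equation}
where $c=r_C-l_B$ if $A=B\to C$, and $c=\min(r_B,r_C)$ if $A=B\land C$. Together with $\Gamma\ge0$, these $\beta_s^{9k}$-bounded inequalities define a polyhedron. The integer points of its recession cone lie in $Z$, because $(y,y)\in X^s$ for $y\in Y$. By Theorem~\ref{gordan}(ii), each fact in $K^{s+1}$ therefore arises from a $\beta_{s+1}$-bounded fact in $K^{s+1}$ by adding a member of $Z$. So the inequalities for the bounded facts suffice. All the bounded vectors involved can be found by exhaustive search. \epf

\begin{theorem}[Decidability]\label{dec}
The relations $\models_\lC$ and $\models_\lI$ are decidable.
\end{theorem}
\pf Compute $X^0,X^1,\dots$ until the inequalities for $X^{s+1}$ hold at the generators of $X^s$. Then $X^{s+1}=X^s$ and $K^{s+1}=K^\infty$. Test the given sequent at these generators. Proposition~\ref{stop} gives termination and correctness, and Proposition~\ref{trans} deals with $\lI$. \epf

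\subsection{The Number of Rounds}

To bound the number of rounds we adapt Rackoff's induction on dimension \cite{Rac,LS}. We now vary the theory, and show it as a subscript.

\begin{lemma}\label{local}
Let $\Pi\in Z_\Theta$ and $\Theta'=\Theta\cup\{\Pi\}$. Then $K^s_\Theta\subseteq K^s_{\Theta'}$. Conversely, if $\Gamma\vdash A$ is in $K^s_{\Theta'}$, then $\Gamma,j\Pi\vdash A$ is in $K^s_\Theta$ for some $j\in\N$.
\end{lemma}
\pf The inclusion follows by induction on $s$, since $Z_\Theta\subseteq Z_{\Theta'}$.

For the converse we use the following observation. Let $f,g$ be linear forms. Suppose that $g\le0$ on a finite union of cones, and that $f\le0$ at those of its points where $g=0$. Then $f+jg\le0$ on the whole union for all large $j$, as one checks at the generators.

Applied to $Y_\Theta$, this shows that each $\Gamma\in Z_{\Theta'}$ has $\Gamma+j\Pi\in Z_\Theta$ for some $j$. Now assume the claim for $s$; it is trivial for $s=0$. Then every point of $X^s_\Theta$ with $\Pi\cdot l=0$ lies in $X^s_{\Theta'}$. So the premises of a fact in $K^{s+1}_{\Theta'}$ hold at all such points. By the observation they hold on $X^s_\Theta$ once $j\Pi$ is added on the left, for $j$ large. \epf

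Let $V_\Theta\subseteq\R^T$ be the linear span of $\Theta\cap Z_\Theta$. For $\Pi\in V_\Theta$, the form $\Pi\cdot l$ vanishes on every $X^s_\Theta$. Define
\[
H(-1,\beta)=1,\qquad H(d,\beta)=s+k\beta^{5k\kappa^{s+1}}\quad\text{where }s=H(d-1,\beta^\kappa).
\]

\begin{proposition}\label{rounds}
If the members of $\Theta$ are $\beta$-bounded, $\beta\ge2k$, and $V_\Theta$ has codimension at most $d$, then $K_\Theta^{H(d,\beta)}=K_\Theta^\infty$.
\end{proposition}
\pf We use induction on $d$. Put $s=H(d-1,\beta^\kappa)$ and $\delta=\beta^{\kappa^{s+1}}$. Let $\Pi_1,\dots,\Pi_m$ be the $\beta^\kappa$-bounded members of $Z_\Theta$ outside $V_\Theta$. If $d=0$ there are none. Adding any $\Pi_i$ to $\Theta$ lowers the codimension, so for the enlarged theory $K^s=K^\infty$.

Let $\Gamma\vdash A$ be in $K_\Theta^\infty\setminus K_\Theta^s$. By (\ref{test}), some $\delta$-bounded integer point $(l,r)$ of $X_\Theta^{s-1}$ has $\Gamma\cdot l>c(l,r)$. By Lemma~\ref{local}, for each $i$ some fact $\Gamma,j\Pi_i\vdash A$ is in $K_\Theta^s$. Hence $\Pi_i\cdot l<0$, and so $\Pi_i\cdot l\le-1$, for every $i$.

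By Lemma~\ref{size}(a), $\Gamma$ is congruent modulo $V_\Theta$ to a vector $\Gamma'=\Gamma_0+\sum j_i\Pi_i$, where $\Gamma_0\in\N^T$ is $\delta$-bounded and $j_i\in\N$. Then
\[
c(l,r)<\Gamma\cdot l=\Gamma'\cdot l\le\Gamma_0\cdot l-\textstyle\sum j_i .
\]
So $\sum j_i\le k\delta^2+2\delta$, and the entries of $\Gamma'$ are less than $\delta^5$.

Call two facts equivalent if they have the same right side and their left sides are congruent modulo $V_\Theta$. Every $K_\Theta^j$ is a union of equivalence classes, and we have shown that $K_\Theta^\infty\setminus K_\Theta^s$ contains at most $k\delta^{5k}$ classes. Each further round adds a class until the sequence becomes constant. \epf

\begin{theorem}[Upper Bound]\label{upper}
The relations $\models_\lC$ and $\models_\lI$ are in \Tower.
\end{theorem}
\pf Both $k$ and $\beta$ can be taken linear in the length of the input. In the recursion for $H(k,\beta)$ the second argument never exceeds $\beta^{\kappa^{k+1}}$, and a fixed elementary function is applied $k+1$ times. So $H(k,\beta)\le N_{O(k+\beta)}$. Now use Lemma~\ref{size}(b) and Propositions~\ref{rounds}, \ref{stop} and \ref{trans}. \epf

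\section{The Complexity of C}

We now reduce the bounded halting problem to validity in $\lI$. Cancellation forces the sets of derivable configurations to be convex, and this could create spurious computations. We prevent that by placing the genuine configurations on a strictly convex surface. The reduction uses hypotheses, which are removed at the end.

\subsection{Newton Sets and Clauses}

For $W\subseteq\N^d$ let $\widehat W=\mathrm{conv}(W)+\R^d_{\ge0}$. Call $W$ a \emph{Newton set} if it is non-empty and $W=\widehat W\cap\N^d$. These are the exponent sets of the non-zero integrally closed monomial ideals \cite{HS}.

Let $\Nw_d$ be the polyhedral algebra over $\R^d_{\le0}$, with $k=d$. It is an $\lI$-algebra. Identify each element with the set of coefficient vectors of the monomials below it. By Dickson's lemma and separation, this identifies $\Nw_d$ with the Newton sets ordered by inclusion. We have
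\[
0=\N^d,\qquad U\land W=U\cap W,\qquad U+W=(\widehat U+\widehat W)\cap\N^d .
\]
Adding the monomial with coefficients $m$ translates $W$ by $m$. The implication from this monomial to $W$ is $\{n\in\N^d:n+m\in W\}$.

\begin{definition}[Clause]
Fix variables $z_1,\dots,z_d$, called coordinates, and further variables, called registers. For $n\in\N^d$ let $[n]=n_1z_1+\dots+n_dz_d$. A term is built from coordinates and registers using $+$, $\land$ and the operations $\tau\mapsto([m]\to\tau)$.

A clause $q\Leftarrow_D\tau$ consists of a register $q$, a term $\tau$ and a diagonal matrix $D$ with positive integers $D_1,\dots,D_d$ on its diagonal. We omit $D$ if it is the identity. A valuation $v$ respects the clause if, for all $n\in\N^d$,
\[
v([Dn])\le v(\tau)\quad\text{implies}\quad v([n])\le v(q).
\]
A valuation in $\Nw_d$ is standard if it sends each $z_i$ to the $i$-th coordinate monomial.
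\end{definition}
For a standard valuation, the condition says that $Dn\in v(\tau)$ implies $n\in v(q)$.

\begin{lemma}\label{clauses}
From a finite set of clauses one can compute, in elementary time, a finite set $\Sigma$ of inequations such that:
\begin{enumerate}
\item[(a)] Every valuation in an $\lI$-algebra that satisfies $\Sigma$ respects the clauses.
\item[(b)] If a standard valuation in $\Nw_d$ respects the clauses and refutes $[m]\le\tau_0$, where $\tau_0$ is a term, then some valuation in $\Nw_{2d}$ satisfies $\Sigma$ and refutes $[m]\le\tau_0$.
\end{enumerate}
\end{lemma}
\pf Take new variables $z'_1,\dots,z'_d$. For each clause $q\Leftarrow_D\tau$ take a new variable $w$, and put into $\Sigma$, for all $i$:
\[
\tau\le w,\qquad(D_iz_i\to w)+z_i'\le w,\qquad w\le q,\qquad(z_i'\to q)+z_i\le q .
\]
(a) If $[Dn]\le\tau$ then $[Dn]\le w$. The second inequation lets us replace a summand $D_iz_i$ by $z_i'$, so $\sum n_iz_i'\le w\le q$. The fourth then lets us replace each $z'_i$ by $z_i$.

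(b) Let $v$ be the given valuation, and put $\pi(n,n')=n+n'$ for $n,n'\in\N^d$. Let $v'$ send the $z_i$ and $z_i'$ to the $2d$ coordinate monomials, and put
\[
v'(q)=\pi^{-1}(v(q)),\qquad v'(w)=\{(n,n'):n+Dn'\in v(\tau)\}.
\]
These are Newton sets. An induction on terms gives $v'(\tau)\subseteq\pi^{-1}(v(\tau))$ for every term $\tau$. In particular $v'$ refutes $[m]\le\tau_0$. Since
\[
n+n'\le n+Dn'\le D(n+n')
\]
and $v$ respects the clause, we get $v'(\tau)\subseteq v'(w)\subseteq v'(q)$. The other two inequations hold by the definitions of $v'(w)$ and $v'(q)$. \epf

\subsection{Simulating a Counter Machine}

Fix an instance of the bounded halting problem, and put $N=N_h$. Add two states $t_1,t_2$, where $t_i$ has a loop that increments the counter other than counter $i$. A configuration is \emph{reachable} if it can be reached from $(q_0,0,0)$, $(t_1,0,0)$ or $(t_2,0,0)$ with the sum of the counters at most $N$ throughout. At $t_i$ we thus reach exactly the configurations within the bound whose $i$-th counter is zero.

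The coordinates are $a_0,\dots,a_h$, $x_1,x_2,y$ and $b_0,\dots,b_h$. We also write $a_{h+1}$ and $b_{h+1}$ for $y$, and $n(z)$ for the entry of $n$ at the coordinate $z$. The \emph{code} of a pair of counter values $(i_1,i_2)$ is
\[
2^{i_1}x_1+2^{i_2}x_2+2^{N-i_1-i_2}y .
\]
The registers are the states, $c_0,\dots,c_{h+1}$ and $d_0,\dots,d_h$. Put $\tau_{h+1}=(x_1+x_2)\to q_f$, and $\tau_j=b_{j+1}\to d_j$ for $j\le h$. The clauses are listed below, with $0\le j\le h$. Unspecified diagonal entries of $D$ are $1$.
\[
\begin{array}{lll}
(1)&c_0\Leftarrow a_0,\quad c_{j+1}\Leftarrow c_j+a_{j+1}&\\
(2)&c_{j+1}\Leftarrow_D(2a_j\to2c_{j+1})&D\text{ is $2$ at }a_j\\
(3)&q\Leftarrow c_{h+1}+x_1+x_2&q\in\{q_0,t_1,t_2\}\\
(4)&q'\Leftarrow_D2q&\text{an increment or decrement from $q$ to $q'$}\\
(5)&q'\Leftarrow q\land t_i&\text{a zero test of counter $i$ from $q$ to $q'$}\\
(6)&d_j\Leftarrow\tau_{j+1}&\\
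(7)&d_j\Leftarrow_Dd_j+b_j&D\text{ is $2$ at }b_{j+1}
\end{array}
\]
In (4), the entries of $D$ at $x_1,x_2,y$ are $1,2,4$ for an increment of the first counter and $4,2,1$ for a decrement. For the second counter, exchange $x_1$ and $x_2$. Thus $D$ sends the new code to twice the old code.

\begin{proposition}\label{yes}
If $(q_f,0,0)$ is reachable, then every valuation in an $\lI$-algebra that respects the clauses satisfies $b_0\le\tau_0$.
\end{proposition}
\pf First, $N_ja_j\le c_j$ for all $j\le h+1$. This holds for $j=0$ by (1). If it holds for $j$, then $N_ja_j+a_{j+1}\le c_{j+1}$ by (1). For $i\ge1$, clause (2) leads from $ia_j+ma_{j+1}\le c_{j+1}$ to $(i-1)a_j+2ma_{j+1}\le c_{j+1}$. After $N_j$ such steps we have the claim for $j+1$.

By (3)--(5), the code of each reachable configuration is below its state. Hence $N_{h+1}b_{h+1}\le\tau_{h+1}$.

Finally, suppose that $N_{j+1}b_{j+1}\le\tau_{j+1}$. Then $N_{j+1}b_{j+1}\le d_j$ by (6). Clause (7) leads from $ib_j+2mb_{j+1}\le d_j$ to $(i+1)b_j+mb_{j+1}\le d_j$. After $N_j$ steps we have $N_jb_j+b_{j+1}\le d_j$, that is, $N_jb_j\le\tau_j$. For $j=0$ this is the assertion. \epf

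\begin{proposition}\label{no}
If $(q_f,0,0)$ is not reachable, then some standard valuation respects the clauses and refutes $b_0\le\tau_0$.
\end{proposition}
\pf Put $P(n)=n(x_1)n(x_2)n(y)$ for $n\in\R^d_{\ge0}$. Give each register $q$ a set $J_q$ of coordinates and a set $R_q\subseteq\R^d_{\ge0}$ as follows.
\begin{itemize}
\item For $c_0$: $J=\emptyset$, and $R$ is defined by $n(a_0)\ge1$.
\item For $c_{j+1}$: $J=\{a_i:i<j\}$, and $R$ is defined by $n(a_{j+1})\ge2^{N_j-n(a_j)}$.
\item For a state $q$: $J=\{a_0,\dots,a_h\}$. We put $n\in R$ iff either $P(n)>2^N$, or the entries of $n$ at $x_1,x_2,y$ form the code of a reachable configuration with state $q$.
\item For $d_j$: $J=\{a_0,\dots,a_h,x_1,x_2\}\cup\{b_i:j+1<i\le h+1\}$, and $R$ is defined by $n(b_{j+1})\,2^{n(b_j)}>N_{j+1}$.
\end{itemize}
Each $R_q$ is convex and upward closed. For states this holds because codes have $P=2^N$, and $\log P$ is strictly concave and strictly increasing in the three coordinates.

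Let $v(q)$ consist of the $n\in\N^d$ that lie in $R_q$ or are non-zero somewhere on $J_q$. A point of $\widehat{v(q)}$ that vanishes on $J_q$ dominates a convex combination of points of $v(q)$ that vanish on $J_q$. It therefore lies in $R_q$. In particular, $v(q)$ is a Newton set.

To check a clause $q\Leftarrow_D\tau$, we take $n\in\N^d$ vanishing on $J_q$ with $Dn\in v(\tau)$, and show that $n\in R_q$.

\emph{Clauses (1) and (3).} A member $m$ of $v(c_j)$ that vanishes on $a_0,\dots,a_{j-1}$ has $m(a_j)\ge N_j$. For (1) we get $n(a_j)\ge N_j$ and $n(a_{j+1})\ge1$, as required; the clause for $c_0$ is trivial. For (3) we get $n(x_1),n(x_2)\ge1$ and $n(y)\ge2^N$. So either $P(n)>2^N$ or these entries form the code of $(0,0)$.

\emph{Clause (2).} Adding $1$ to the $a_j$-entry of $Dn/2$ gives a point of $\widehat{v(c_{j+1})}$, hence of $R_{c_{j+1}}$. So $n(a_{j+1})/2\ge2^{N_j-n(a_j)-1}$.

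\emph{Clause (4).} Here $Dn/2\in R_q$ and $P(Dn/2)=P(n)$. Either $P(n)>2^N$, or $Dn/2$ carries the code of a reachable configuration with state $q$. In the latter case, since $n$ has integer entries, a decrement finds its counter positive and an increment finds the sum of the counters below $N$. So $n$ carries the code of the next configuration.

\emph{Clause (5).} Either $P(n)>2^N$, or $n$ carries a code that is reachable at both $q$ and $t_i$. In the latter case counter $i$ is zero, so the code is reachable at $q'$.

\emph{Clause (6).} We claim that for $0\le j\le h+1$:
\begin{quote}
if $n\in v(\tau_j)$ vanishes on $a_0,\dots,a_h,x_1,x_2$ and on all $b_i$ with $i>j$, then $n(b_j)>N_j$.
\end{quote}
For $j=h+1$, a point of $R_{q_f}$ has entries $1,1,n(y)$ at $x_1,x_2,y$. As $(q_f,0,0)$ is not reachable, $n(y)>2^N$. For $j\le h$, the definition of $R_{d_j}$ gives $2^{n(b_j)}>N_{j+1}=2^{N_j}$. This proves the claim, and its instance for $j+1$ verifies (6).

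\emph{Clause (7).} Here $2n(b_{j+1})\,2^{n(b_j)-1}>N_{j+1}$, as required.

Finally, the claim for $j=0$ shows that the unit vector at $b_0$ is not in $v(\tau_0)$. \epf

\subsection{Removing the Hypotheses}

Let $\Sigma$ be obtained from the clauses by Lemma~\ref{clauses}, and put $\phi=b_0\to\tau_0$. Take new variables $p,f,g$. Let $\theta$ be the conjunction of the formulae $A\to B$, for $A\le B$ in $\Sigma$, and the three formulae
\[
\phi\to p,\qquad(p+2f)\to2g,\qquad(f\to g)\to p .
\]
The last two formulae let us roughly halve the number of times that $\theta$ is used.

\begin{proposition}\label{halve}
The inequation $4\theta\le p$ holds in all $\lI$-algebras iff $(q_f,0,0)$ is reachable.
\end{proposition}
\pf Suppose that $(q_f,0,0)$ is reachable, and fix a valuation in an $\lI$-algebra. The relation ``$s\theta\le(a\to b)\land(b\to a)$ for some $s\in\N$'' is a congruence \cite{GJKO}, and $\Sigma$ holds in the quotient. By Lemma~\ref{clauses}(a) and Proposition~\ref{yes}, $\phi=0$ in the quotient. So some multiple of $\theta$ is below $\phi$, and hence some multiple of $\theta$ is below $p$.

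Let $s$ be least with $s\theta\le p$, and put $j=\lceil(s+1)/2\rceil$. Then
\[
2(j\theta+f)\le s\theta+\theta+2f\le p+2f+\theta\le2g .
\]
By the remark after Proposition~\ref{diff}, $j\theta+f\le g$. So $j\theta\le f\to g$, and $(j+1)\theta\le p$. Hence $s\le j+1\le s/2+2$. This gives $s\le4$, and so $4\theta\le p$.

Suppose now that $(q_f,0,0)$ is not reachable. By Proposition~\ref{no} and Lemma~\ref{clauses}(b), some valuation in $\Nw_{2d}$ satisfies $\Sigma$ and gives $\phi$ a value other than the top element. Let $p$ be the set of all non-zero vectors, which is the greatest element below the top. Put $\omega=(2,3,\dots,3)\in\N^{2d}$. Let $f$ be the monomial with coefficients $(1,1,0,\dots,0)$, and let $g=\{n:\omega\cdot n\ge6\}$.

The polyhedron $\{n\ge0:\omega\cdot n\ge6\}$ has integer vertices, so $2g=\{n:\omega\cdot n\ge12\}$. The coefficient vector of $f$ has weight $5$, and each member of $p$ has weight at least $2$. So $p+2f\le2g$ but $f\not\le g$. Thus $f\to g$ and $\phi$ are both below $p$. Every conjunct of $\theta$ now has the top value, and $4\theta\not\le p$. \epf

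\begin{theorem}[Complexity of $\lC$ and $\lI$]\label{main}
The equational, quasi-equational and universal theories of commutative cancellative residuated lattices are \Tower-complete. The same holds for the integral commutative cancellative residuated lattices.
\end{theorem}
\pf Propositions~\ref{halve} and \ref{trans} show that both equational theories are \Tower-hard. Theorem~\ref{upper} places both quasi-equational theories in \Tower. A universal sentence can be rewritten in elementary time as a conjunction of implications, each from a conjunction of equations to a disjunction of equations. As varieties are closed under products and contain the trivial algebra, such an implication holds iff the premises imply one of the disjuncts. \epf

\section{Discussion}

We have given a cut-free hypersequent calculus for commutative cancellative residuated lattices, and shown that their equational and quasi-equational theories are decidable and \Tower-complete. The group of differences supplies the linear reasoning, and the quotient l-group supplies the finiteness.

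The hypersequent rules, their interpretation by sums, and the reading of a linear programming certificate as a proof come from \cite{MOG}. There the logical rules are invertible, so a single application of duality to atomic hypersequents suffices. Here duality alternates with the restricted right rules until a fixed point is reached. The axiom $(Gl)$ corresponds to the non-standard weakening rule of Gil-F\'erez, Lauridsen and Metcalfe \cite{GLM}, whose calculus is for integrally closed algebras and does not give cancellation. The two-sided estimate in Proposition~\ref{model} follows the pattern of Okada's semantic cut elimination \cite{Oka}.

The closest earlier decidability result is Hor\v{c}\'{\i}k's \cite{Hor}, which assumes both integrality and a total order. The use of Dickson's lemma to obtain residuals in finitely generated integral monoids appears there and in the work of Blok and van Alten \cite{BvA}. Lemma~\ref{basis} and Proposition~\ref{poly} replace integrality by a polyhedral condition. Recently Draisma, Metcalfe and Santschi \cite{DMS} proved that totally ordered commutative monoids and commutative distributive l-monoids have decidable universal theories. Their language has no implication.

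For the complexity bounds, the nearest work is that of Lazi\'c and Schmitz \cite{LS} on affine linear logic with exponentials. We have borrowed from that line of work the induction on dimension and the idea of enforcing a tower-sized budget by weak computations (see also \cite{MM}). Their simulation relies on ordinary counter vectors, which cancellation would close under convex combinations. The strictly convex coding in Section 6 avoids this, and Proposition~\ref{halve} takes the place of the exponentials.

The lower bound applies to every variety of $\lC$-algebras that contains all the $\Nw_d$, since these are the only countermodels used. We have not determined the complexity for the distributive or the totally ordered $\lC$-algebras, or for formulae in a fixed number of variables.

\end{document}
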